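\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\Rk}{\mathcal R}
\newcommand{\bTheta}{\boldsymbol\Theta}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\title{Minimax rates and the optimality of Fr\'echet means\\ in deformable models for curve analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mean pattern is to be estimated from $J$ randomly shifted curves, observed at $n$ design points with measurement errors and stationary Gaussian variations in intensity. The law of the shifts and the covariance of the variations are unknown. We determine the minimax $L^2$ risk over Sobolev classes, up to constants, for all $n$ and $J$, all noise levels and every smoothness $s>1/2$. It is attained by an explicit estimator which does not align the curves. For $s\ge1$ we also determine the exact rate of the smoothed Fr\'echet mean, and hence the range of $(n,J)$ in which it is optimal. Similar results are given for the distance between orbits. For general deformation operators, the square roots are removed from the deviation bounds of Bigot and Charlier.
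\end{abstract}

\section{Introduction}

\subsection{A deformable model for randomly shifted curves}

Curves recorded on different individuals often share a common pattern while differing in timing and in intensity. Bigot and Charlier \cite{BC} introduced a class of deformable models for such data. Their central example is
\begin{equation}\label{eq:model}
Y_j^\ell=f\big(\tfrac\ell n-\theta_j^*\big)+Z_j\big(\tfrac\ell n-\theta_j^*\big)+\sigma\varepsilon_j^\ell,
\qquad j=1,\dots,J,\quad \ell=1,\dots,n,
\end{equation}
where $\sigma>0$, the $\varepsilon_j^\ell$ are standard normal, and all the $\theta_j^*$, $Z_j$, $\varepsilon_j^\ell$ are independent. They gave deviation bounds for a Fr\'echet mean of the smoothed curves, and left open the rate of convergence of this estimator and its minimax optimality. The purpose of this paper is to answer both questions in model \eqref{eq:model}.

Write $\|\cdot\|$ for the norm of $L^2([0,1])$ and $c_k=c_k(f)=\int_0^1f(t)e^{-2\pi ikt}dt$. Fix $s>1/2$, $a>0$, $A>2^{s+1}a^2$ and $0<\rho<1/4$.

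\begin{hyp}\label{hyp:f}
The mean pattern belongs to the class $\F$ of real $1$-periodic continuous functions with $\sum_k(1+k^2)^s|c_k|^2\le A$ and $|c_1|\ge a$.
\end{hyp}

\begin{hyp}\label{hyp:g}
The shifts $\theta_j^*$ are i.i.d.\ with a density $g$ in the class $\G$ of $C^1$ densities with mean zero and support in $[-\rho,\rho]$.
\end{hyp}

\begin{hyp}\label{hyp:Z}
The $Z_j$ are i.i.d.\ centered, $1$-periodic, stationary Gaussian processes. Their covariance function $R(t)=\sum_k\gamma_ke^{2\pi ikt}$ satisfies $R(0)\le\tau^2$, where $\tau\ge0$.
\end{hyp}

The bound $1/4$ cannot be increased. Indeed, if $g$ is symmetric and invariant modulo $1$ under the shift by $1/2$, then $f$ and $f(\cdot-1/2)$ generate the same data. The case $\tau=0$ is the shape invariant model (SIM).

We use the $L^2$ loss of \cite{BC}, and also the distance between orbits $d(f,h)=\inf_t\|f(\cdot-t)-h\|$ used by Bigot and Gendre \cite{BGe}. The minimax risks are
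\[
\Rk=\inf_{\hat f}\sup_{f,g,R}\E\|\hat f-f\|^2,\qquad
\Rk_d=\inf_{\hat f}\sup_{f,g,R}\E\,d^2(\hat f,f),
\]
where the suprema are taken under Assumptions \ref{hyp:f} to \ref{hyp:Z}. Throughout, we put
\[
s_1=\min(s,1),\qquad v=\frac{\sigma^2}n+\tau^2,\qquad
\V(K)=\frac1J\Big(\frac{K\sigma^2}n+\tau^2\Big),\qquad \Psi(x)=x\log(1+xv).
\]
Unless stated otherwise, the positive constants $c$, $C$ and those implicit in $\asymp$ depend only on $s,A,a,\rho$ and on the number $\rho_1$ of Section \ref{sec:frechetdef}. They do not depend on $n,J,\sigma,\tau$.

Our main result (Theorem \ref{th:L2}) is that, for all values of these four parameters,
\[
\Rk\asymp\min\bigg\{1,\ \Big(\frac1J+\frac1{n^{2s}}\Big)^{s_1}
+\bigg(\frac{\log\big(1+\sqrt{v\log 2J}\,\big)}{\log 2J}\bigg)^{2s}\bigg\}.
\]
The following table compares our results with the earlier ones in the SIM, for fixed $\sigma$ and $s>1$.
\begin{center}\small
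\renewcommand{\arraystretch}{1.45}
\begin{tabular}{l|l|l}
 & $L^2$ loss & orbit loss\\ \hline
earlier upper bound & $J^{-1}+n^{-\frac s{2s+1}}$ \ \cite{BC} & $(nJ)^{-\frac{2s}{2s+1}}+n^{-1}$ \ \cite{BGe},\\
 & & if $s\ge2$ and $J\asymp n^\alpha$ with $\alpha\le1/6$\\ \hline
exact rate, Fr\'echet mean & $J^{-1}+n^{-\min(s,2)}$ & $(nJ)^{-\frac{2s}{2s+1}}+n^{-\min(s,2)}$\\ \hline
minimax rate & $J^{-1}+(n\log2J)^{-s}+n^{-2s}$ & $(nJ)^{-\frac{2s}{2s+1}}+\big(n\log(2+Jn^{\frac12-s})\big)^{-s}+n^{-2s}$
\end{tabular}
\end{center}
When $\tau>0$ is fixed, the Fr\'echet mean is inconsistent even if both $n$ and $J$ tend to infinity. This corrects a statement of \cite{BC}; see Section \ref{sec:incons}. Consistent estimation is still possible, at the optimal rate $(\log\log J/\log J)^{2s}+n^{-2s}$.

\subsection{Organization of the paper}

The estimators are defined in Section \ref{sec:proc}, which also discusses earlier work. Section \ref{sec:lower} contains lower bounds valid for all estimators, and Section \ref{sec:minimax} the matching upper bounds. Fr\'echet means are studied in Section \ref{sec:frechet} for shifted curves, and in Section \ref{sec:gen} for general deformations. Section \ref{sec:conc} lists what remains open. The proofs are in the Appendix.

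\section{The estimating procedures}\label{sec:proc}

\subsection{Fourier coefficients and Fr\'echet means}\label{sec:frechetdef}

For $|k|<n/2$ let $X_{j,k}=\frac1n\sum_\ell Y_j^\ell e^{-2\pi ik\ell/n}$. Given the shifts, the noise in each curve has a circulant covariance matrix that does not depend on them. Therefore
\begin{equation}\label{eq:seq}
X_{j,k}=e^{-2\pi ik\theta_j^*}\,(c_k+\alpha_{j,k}+\xi_{j,k}),\qquad
\alpha_{j,k}=\sum_{m\ne0}c_{k+mn}e^{-2\pi imn\theta_j^*}.
\end{equation}
The $\xi_{j,k}$, $k\ge0$, are independent centered Gaussian variables, independent of $\theta^*=(\theta_j^*)_j$. They are real for $k=0$ and circular complex for $k>0$, with $\E|\xi_{j,k}|^2=w_k=\sigma^2/n+\sum_m\gamma_{k+mn}$. Put $\alpha_k=\sum_{m\ne0}|c_{k+mn}|$, so that $|\alpha_{j,k}|\le\alpha_k$. The Cauchy--Schwarz inequality and Assumption \ref{hyp:Z} give, for $1\le K<n/2$,
\begin{equation}\label{eq:basic}
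\sum_{|k|<n/2}\alpha_k^2\le Cn^{-2s},\qquad w_k\le v,\qquad \sum_{|k|\le K}w_k\le3J\V(K).
\end{equation}

For an integer $1\le\lambda<n/2$, let $\hat f_j^\lambda(t)=\sum_{|k|\le\lambda}X_{j,k}e^{2\pi ikt}$. For $\theta\in\R^J$ define
\[
\mu(\theta)=\frac1J\sum_j\hat f_j^\lambda(\cdot+\theta_j),\qquad
\mathcal M(\theta)=\frac1J\sum_j\|\hat f_j^\lambda(\cdot+\theta_j)-\mu(\theta)\|^2
=\frac1J\sum_j\|\hat f_j^\lambda\|^2-\|\mu(\theta)\|^2.
\]
Fix $\rho_1\in(\rho,1/4)$, and let $\hat\theta^\lambda$ be a measurable minimizer of $\mathcal M$ over
\[
\bTheta_0=\Big\{\theta\in[-\rho_1,\rho_1]^J:\ \sum_j\theta_j=0\Big\}.
\]
Then $\hat f^\lambda=\mu(\hat\theta^\lambda)$ is the Fr\'echet mean of \cite{BC}, where it is assumed that $2\rho\le\rho_1<1/16$. Minimizing over all of $\R^J$ instead gives $\check\theta^\lambda$ and the Fr\'echet mean $\check f^\lambda=\mu(\check\theta^\lambda)$ for the distance $d$.

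\subsection{An estimator based on invariant moments}\label{sec:moment}

Write $c_1=re^{-2\pi iu}$ with $r\ge a$, and let $f^\circ=f(\cdot+u)$. The Fourier coefficients of $f^\circ$ are $c_k^\circ=c_k\bar c_1^{\,k}/r^k$. Up to aliasing, $X_{j,k}\overline{X_{j,1}}^{\,k}$ is unbiased for $c_k\bar c_1^{\,k}$ when $k\ge2$, whatever the shift and the noise variances. This suggests the following procedure, with a cut-off $1\le K<n/2$.

\paragraph{The modulus $r$.} Let $M_p=\frac1J\sum_j|X_{j,1}|^p$. Define $\hat r>0$ by letting $\hat r^4$ be the projection of $2M_2^2-M_4$ onto $[a^4,A^2]$.

\paragraph{The shape $f^\circ$.} Put $\tilde c_0=\frac1J\sum_jX_{j,0}$ and $\tilde c_1=\hat r$. For $2\le k\le K$ put
\[
\tilde c_k=I_k/\hat r^k,\qquad I_k=\frac1J\sum_jX_{j,k}\overline{X_{j,1}}^{\,k}.
\]
For each $m\ge1$, project the block $(\tilde c_k:2^m\le k<2^{m+1},\,k\le K)$ onto the centered Euclidean ball of radius $\sqrt A\,2^{-ms_1}$. Let $\hat f_K^\circ$ be the real trigonometric polynomial with the resulting coefficients.

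\paragraph{The location $u$.} Fix a smooth odd $1$-periodic function $\chi$, with Fourier coefficients $\chi_k$, such that $\chi(t)=t$ for $|t|\le\frac14+\rho$. For $1\le k\le K$, let $\hat\phi_k$ be the projection of $\frac1J\sum_j\overline{X_{j,1}}^{\,k}/\hat r^k$ onto the unit disc. Set
\[
\tilde u=\frac{\arg\hat\phi_1}{2\pi},\qquad
\hat u=\tilde u+2\operatorname{Re}\sum_{k=1}^K\chi_k\hat\phi_ke^{-2\pi ik\tilde u},\qquad
\hat f_K=\hat f_K^\circ(\cdot-\hat u).
\]
Neither $g$ nor $R$ is used in this construction.

\subsection{Previous work in mean pattern estimation}

The closest result is that of Bigot and Gendre \cite{BGe}, recalled in the table above. Working in the SIM, they use an adaptive Fr\'echet mean with sample splitting. They also prove the lower bound $(nJ)^{-2s/(2s+1)}$, so that their estimator is optimal when $s\ge2$ and $J\asymp n^\alpha$ with $\alpha\le\min(1/6,1/(2s))$.

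In white noise of fixed level, Bigot and Gadat \cite{BGa} obtained deconvolution rates when $g$ is known. For unknown $g$, Bontemps and Gadat \cite{BoG} proved logarithmic posterior contraction rates and the lower bound $(\log J)^{-2s-2}$. They pointed out that the minimax rate was not known.

The SIM is also studied under the name of multi-reference alignment. Invariant moments, and lower bounds obtained by matching them, are the basic tools of Bandeira, Rigollet and Weed \cite{BRW}. Their rates, like those of Dou, Fan and Zhou \cite{DFZ}, concern band-limited signals whose nonzero coefficients are bounded from below. Al-Ghattas et al.\ \cite{ALSS} give upper bounds for compactly supported signals when the noise covariance is known. Rates of the same form as ours occur in Gaussian deconvolution \cite{Mei} and in binomial mixtures \cite{LK}.

In finite dimension, Miolane, Holmes and Pennec \cite{MHP} showed that the bias of the Fr\'echet mean is of the order of the noise variance. Devilliers et al.\ \cite{DATP} proved inconsistency by showing that alignment inflates the norm, and we use their idea in Theorem \ref{th:Fexact}. The statistic $2M_2^2-M_4$ is classical in signal processing \cite{PB}. The idea of removing frequencies one at a time by convolution, used in Lemma \ref{lem:gap}, appears in Kozma and Oravecz \cite{KO}.

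\section{Lower bounds for the estimation of the mean pattern}\label{sec:lower}

The first two obstructions come from the design and from the centering of the shifts.

\begin{prop}\label{prop:floor}
One has $\Rk_d\ge cn^{-2s}$ and $\Rk\ge c\,(J^{-1}+n^{-2s})^{s_1}$.
\end{prop}

The third obstruction is that a frequency much higher than $v^{-1/2}$ cannot be located relative to the first harmonic. Perturbing a single frequency gives the following bound.

\begin{prop}\label{prop:one}
Let $b>0$, and let $K\ge1$ be an integer with $\log(2JK)\le b\,\Psi(K)$. Then $\Rk\ge c_bK^{-2s}$, where $c_b>0$ also depends on $b$. If $s\ge1$, the same bound holds for $\Rk_d$.
\end{prop}

The transition from the rate for known shifts to the logarithmic regime requires many frequencies.

\begin{prop}\label{prop:many}
Let $s\ge1$, let $K\ge1$ be an integer, and put $w=\sigma^2/n+\tau^2/(4K)$. Then $\Rk_d\ge cK^{-2s}$ in each of the following cases:
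\begin{enumerate}
\item[(i)] $K^{2s}\V(K)\ge e^{-1}$;
\item[(ii)] $K^{2s}\V(K)e^{\Psi(K)}\ge1$ and $e^{\Psi(K)}\le K^{2s}w$.
\end{enumerate}
\end{prop}

\section{Minimax estimation in the shifted curves model}\label{sec:minimax}

\subsection{An upper bound for the moment estimator}

\begin{prop}\label{prop:upper}
Let $C_1=\max(3,a^{-2})$, and let $1\le K<n/2$ with $K\le n^{s_1}$. Put
\[
\mathcal B(K)=K^{-2s}+\big(\V(K)+(v/J)^{s_1}\big)e^{C_1\Psi(K)}.
\]
Under Assumptions \ref{hyp:f} to \ref{hyp:Z},
\[
\E\|\hat f_K^\circ-f^\circ\|^2\le C\mathcal B(K),\qquad
\E\|\hat f_K-f\|^2\le C\big(\mathcal B(K)+J^{-s_1}\big).
\]
The first inequality holds for arbitrary shifts, without Assumption \ref{hyp:g}.
\end{prop}

\subsection{The $L^2$ loss}

\begin{theo}\label{th:L2}
Let $K_0=\log(2J)/\log\big(1+\sqrt{v\log 2J}\,\big)$. For all $s>1/2$, $n\ge1$, $J\ge1$, $\sigma>0$ and $\tau\ge0$,
\[
\Rk\asymp\min\big\{1,\ (J^{-1}+n^{-2s})^{s_1}+K_0^{-2s}\big\}.
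\]
The rate is attained by $\hat f_K$ with $K=\lfloor c\min(K_0,n^{s_1})\rfloor$, with the convention $\hat f_0=0$.
\end{theo}

\begin{coro}\label{cor:L2}
Let $s\ge1$, and allow the constants to depend on $\sigma$ and $\tau$. If $\tau=0$, then $\Rk\asymp J^{-1}+(n\log2J)^{-s}+n^{-2s}$. If $\tau>0$ and $J\ge3$, then $\Rk\asymp(\log\log J/\log J)^{2s}+n^{-2s}$.
\end{coro}

The proof shows that one and the same estimator attains the rate for all $s$ in a given interval $[1,s_{\max}]$.

\subsection{The orbit loss}

\begin{theo}\label{th:orbit}
Let $s\ge1$. Let $K_*$ be the largest integer $K\in[1,n]$ such that
\begin{equation}\label{eq:Kstar}
K^{2s}\,\V(K)\,(1+Kv)^K\le1,
\end{equation}
with $K_*=1$ if there is none. Then $c\,(K_*\log2K_*)^{-2s}\le\Rk_d\le CK_*^{-2s}$. If $s>3/2$, or if $s>1$ and $\tau=0$, then
\[
\Rk_d\asymp K_*^{-2s}.
\]
In particular, in the SIM with $s>1$ and with constants depending on $\sigma$,
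\begin{equation}\label{eq:SIM}
\Rk_d\asymp(nJ)^{-\frac{2s}{2s+1}}+\big(n\log(2+Jn^{\frac12-s})\big)^{-s}+n^{-2s}.
\end{equation}
\end{theo}

By \eqref{eq:SIM}, the rate $(nJ)^{-2s/(2s+1)}$ is attainable if and only if $J=O(n^{s-1/2})$.

Taking $\tau=0$, $\sigma^2=n$ and $n$ large gives a real-valued analogue of the white noise setting of \cite{BoG}. For $s>1$ the rate is then $(\log\log J/\log J)^{2s}$ in both losses. The densities used in the proof of Proposition \ref{prop:one} have uniformly bounded derivatives of every order. Hence neither smoothness of $g$ nor the orbit loss restores a polynomial minimax rate in that setting.

\section{Fr\'echet means in the shifted curves model}\label{sec:frechet}

\subsection{Estimation of the shifts and of the mean pattern}

\begin{theo}\label{th:Fupper}
Let $s\ge1$. There is $c_*>0$ such that, if $1\le\lambda<n/2$ and
\begin{equation}\label{eq:lambda}
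\lambda^2\big(v+\V(\lambda)+n^{-2s}\big)\le c_*,
\end{equation}
then, under Assumptions \ref{hyp:f} to \ref{hyp:Z},
\begin{align*}
\tfrac1J\,\E|\hat\theta^\lambda-\theta^*|^2&\le C\big(J^{-1}+v+n^{-2s}\big),\\
\E\|\hat f^\lambda-f\|^2&\le C\big(\lambda^{-2s}+J^{-1}+v^2\big),\\
\E\,d^2(\check f^\lambda,f)&\le C\big(\lambda^{-2s}+\V(\lambda)+v^2\big).
\end{align*}
The last inequality holds for arbitrary shifts.
\end{theo}

No sample splitting is needed, and $J$ may be arbitrarily large. In the SIM, the term $v=\sigma^2/n$ in the first inequality matches the van Trees bound of \cite[Section 3]{BC}.

\subsection{The exact rate}

\begin{theo}\label{th:Fexact}
Let $s\ge1$, $n\ge3$ and $v\le1$. With the minima taken over the integers $1\le\lambda<n/2$,
\begin{align*}
\min_\lambda\sup_{f,g,R}\E\|\hat f^\lambda-f\|^2&\asymp\frac1J+v^{\min(s,2)}+n^{-2s},\\
\min_\lambda\sup_{f,g,R}\E\,d^2(\check f^\lambda,f)&\asymp\Big(\frac{\sigma^2}{nJ}\Big)^{\frac{2s}{2s+1}}+\frac{\tau^2}J+v^{\min(s,2)}+n^{-2s}.
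\end{align*}
\end{theo}

Consider the SIM with $\sigma$ fixed and $n\to\infty$, and compare these rates with those of Section \ref{sec:minimax}. In the $L^2$ loss, the best-tuned Fr\'echet mean attains the minimax rate if and only if $J=O(n^{\min(s,2)})$. In the orbit loss, for $s>1$, it does so if and only if $J=O(n^{\min(s-1/2,\,1+1/s)})$.

\subsection{The role of the perturbations $Z_j$}\label{sec:incons}

The deviation bounds of \cite[Section 5]{BC} are stated for every stationary $Z$, and they would make $\hat f^\lambda$ consistent as $n,J\to\infty$. They rest on bounding the largest eigenvalue of the covariance matrix of $(Z(\ell/n))_\ell$ by $\int_0^1|R|$. A factor $n$ is missing in that bound: for $R(t)=\tau^2\cos2\pi t$ and $n\ge3$, the eigenvalue is $n\tau^2/2$.

The conclusion fails as well. Take this $R$, $f(t)=2a\cos2\pi t$, $g$ supported in $[-\rho/4,\rho/4]$, and $v\le1$. Inequality \eqref{eq:inflate} below and Chebyshev's inequality show that $d(\hat f^\lambda,f)\ge c\tau^2$ with probability tending to one as $J\to\infty$, uniformly in $n$ and $\lambda$. The general bounds of \cite[Section 7]{BC} keep the eigenvalue explicit, and are not affected.

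\section{The general case}\label{sec:gen}

We now consider the general model of \cite{BC},
\[
Y_j^\ell=T_{\theta_j^*}f(t_\ell)+T_{\theta_j^*}Z_j(t_\ell)+\sigma\varepsilon_j^\ell,\qquad \theta_j^*\in\Theta\subset\R^p.
\]
Here $f$ belongs to a class $\mathcal H\subset L^2(\Omega)$, the $Z_j$ are i.i.d.\ centered Gaussian processes, and $T_\theta$ has the left inverse $\tilde T_\theta$. The smoothed data are $\hat f_j(t)=\sum_\ell S_\lambda^\ell(t)Y_j^\ell$, and we put $V(\lambda)=\sum_\ell\|S_\lambda^\ell\|^2$. With $\sd^2(h_j)=\frac1J\sum_j\|h_j-\bar h\|^2$, define
\[
\mathcal M(\theta)=\sd^2(\tilde T_{\theta_j}\hat f_j),\qquad D(\theta)=\sd^2(\tilde T_{\theta_j}T_{\theta_j^*}f).
\]
Let $\hat\theta$ minimize $\mathcal M$ over a set $\bTheta\subset\Theta^J$, and let $\hat f=\frac1J\sum_j\tilde T_{\hat\theta_j}\hat f_j$. The following conditions are among those of \cite[Section 7]{BC}.

\begin{hyp}\label{hyp:gen}
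(a) The operators $T_\theta$ and $\tilde T_\theta$ are linear and uniformly bounded on $L^2(\Omega)$, and $T_\theta\mathcal H\subset\mathcal H$. Moreover $\|\tilde T_\theta h-\tilde T_{\theta'}h\|\le C|\theta-\theta'|$ for $h\in\mathcal H$.

(b) There is $\theta^\circ\in\bTheta$ with $D(\theta^\circ)=0$ and $D(\theta)\ge\frac cJ|\theta-\theta^\circ|^2$ on $\bTheta$.

(c) The squared $L^2$ bias of the smoother is at most $CB(\lambda)$ on $\mathcal H$. For every $\theta$, the covariance matrix of $(T_\theta Z(t_\ell))_\ell$ has norm at most $\bar\gamma_n$.
\end{hyp}

\begin{theo}\label{th:gen}
Let $f_{\bTheta}=\frac1J\sum_j\tilde T_{\theta_j^\circ}T_{\theta_j^*}f$. Under Assumption \ref{hyp:gen}, for every $x>0$, with probability at least $1-e^{-x}$,
\[
\tfrac1J|\hat\theta-\theta^\circ|^2+\|\hat f-f_{\bTheta}\|^2\le C\Big(B(\lambda)+(\sigma^2+\bar\gamma_n)V(\lambda)\big(1+\tfrac xJ\big)\Big),
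\]
where $C$ depends only on the constants in that assumption.
\end{theo}

The bounds of \cite{BC} contain in addition the terms $\sqrt{B(\lambda)}$ and $(\sigma^2+\bar\gamma_n)\sqrt{V(\lambda)(1+x/J)}$, which are the dominant ones. For bounded $\bar\gamma_n$, their rate is therefore squared. Consistency now requires only $\bar\gamma_nV(\lambda_n)\to0$ in place of $\bar\gamma_n\sqrt{V(\lambda_n)}\to0$.

\section{Conclusion and perspectives}\label{sec:conc}

In the shifted curves model, the minimax $L^2$ rate is now known for all values of the parameters. For $s\ge1$, so is the rate of the Fr\'echet mean. Alignment is optimal while $J$ is moderate. For larger $J$ its bias dominates, and invariant moments do better.

Some questions are not settled here. In the orbit loss, our bounds may differ by a logarithmic factor when $s=1$, or when $1<s\le3/2$ and $\tau>0$. The range $s<1$ is treated only for the minimax $L^2$ risk. For general deformation operators, we do not claim that Theorem \ref{th:gen} is optimal in $J$.

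\appendix

\section{Proof of the results in Section \ref{sec:lower}}

We use the following properties of $\Psi$, for $t\ge1$ and integers $K\ge1$:
\begin{equation}\label{eq:Psi}
\Psi(tx)\ge t\Psi(x),\qquad \Psi(K)\le K^2v<1+K^2v\le e^{\Psi(K)},\qquad \log2J\le\Psi(K_0)\le2\log2J.
\end{equation}
For the last one, put $z=\sqrt{v\log2J}$. Then $K_0v=z^2/\log(1+z)$ lies between $z$ and $z(1+z)$.

We also use the lemmas of Le Cam and Assouad \cite[Chapter 2]{Tsy}. If two parameter values give laws at total variation distance at most $1/2$, the minimax risk is at least a constant times their squared distance. If this holds for all neighbours in a hypercube $\{0,1\}^K$ with orthogonal edges of length $\delta$, the $L^2$ risk is at least $cK\delta^2$. A $\chi^2$ divergence of at most $1/(4J)$ for one curve is enough for this condition.

Let $f_0(t)=2a\cos2\pi t$. Since $A>2^{s+1}a^2$, the class $\F$ contains $f_0+h$ whenever $c_1(h)=0$ and $h$ has a small enough Sobolev norm. Fix an even $C^\infty$ density $g_0$ supported in $[-\rho/2,\rho/2]$.

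Suppose that $s\ge1$ and that $f,\tilde f\in\F$ both have $c_1=a$. For $|t|\le1/2$ we have $\|f(\cdot-t)-\tilde f\|\ge c|t|$ and $\|f(\cdot-t)-f\|\le C|t|$. Hence
\begin{equation}\label{eq:equiv}
\|f-\tilde f\|\le Cd(f,\tilde f).
\end{equation}
Any estimator can be replaced by the member of a finite family that is closest to it for $d$. Thus an $L^2$ lower bound over a finite family with $c_1=a$ is also a lower bound for $\Rk_d$.

\subsection{Proof of Proposition \ref{prop:floor}}

Take $Z=0$. Since $\sigma>0$ and $f$ is continuous, the law of the data is continuous in total variation under weak convergence of the law of the shifts. We may therefore use discrete centered laws on $(-\rho,\rho)$, which are weak limits of members of $\G$.

\paragraph{The bound $n^{-2s}$.} When all shifts vanish, $f_0$ and $f_0+cn^{-s}\sin4\pi nt$ generate the same data. Their distance $d$ is of order $n^{-s}$.

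\paragraph{The bound $n^{-2s^2}$ for $s<1$.} We may assume that $n$ is large. Let $N_0=\lceil C_2n^s\rceil$ with $C_2$ large. As $N$ runs from $N_0$ to $2N_0$, the ratio $n/N$ decreases by at least $2$, in steps of at most $n/N_0^2\le1/2$. So one of these $N$ satisfies $|\sin(\pi n/N)|\ge1/2$. Put $b=1/(2N)$, $\delta=cN^{-s}$ and
\begin{align*}
f(t)&=\frac{2a}{\cos2\pi b}\cos2\pi t+\delta\cos2\pi Nt,\\
\tilde f(t)&=2a\cos2\pi t+\frac{2a\tan2\pi b}{\sin2\pi nb}\,\sin2\pi t\,\sin2\pi nt-\delta\cos2\pi Nt.
\end{align*}
The middle term of $\tilde f$ has Sobolev norm at most $Cn^s/N$, so both functions lie in $\F$. At $t=\ell/n\mp b$ we have $\sin2\pi nt=\mp\sin2\pi nb$, and the addition formula gives $\tilde f(\ell/n\mp b)=f(\ell/n)$. Thus $f$ with zero shifts, and $\tilde f$ with equiprobable shifts $\pm b$, generate the same data. Finally $\|f-\tilde f\|^2\ge2\delta^2\ge cn^{-2s^2}$.

\paragraph{The bound $J^{-s_1}$.} The density $g_1(\theta)=g_0(\theta)(1+\theta/\sqrt J)$ has mean $b=J^{-1/2}\int\theta^2g_0\le\rho^2/4$. Its $\chi^2$ divergence from $g_0$ is at most $1/(64J)$. The pair $(f(\cdot-b),g_1(\cdot+b))$ belongs to $\F\times\G$ and generates the same data as $(f,g_1)$. We compare it with $(f,g_0)$, taking $f=f_0+cN^{-s}\cos2\pi Nt$ and $N=\lceil1/(4b)\rceil$. Then $\|f(\cdot-b)-f\|^2\ge c(b^2+b^{2s})\ge cJ^{-s_1}$. \qed

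\subsection{Proof of Proposition \ref{prop:one}}

Let $N=C_2K$, where the integer $C_2$ is large and depends on $b$. If $N\ge n/2$, Proposition \ref{prop:floor} gives the result, so assume $N<n/2$. Take $L$, $\nu$ and $g_N$ from Lemma \ref{lem:gap}. Let $\gamma_{\pm1}=\tau^2/4$, the other $\gamma_k$ being zero, so that $w_1\ge v/4$. Consider
\[
f_\pm=f_0\pm2\delta\cos2\pi Nt,\qquad \delta=cN^{-s}.
\]
Only the frequencies $1$ and $N$ carry information. For one curve, their joint density is $\int p_\theta\otimes q_\theta^\pm\,g_N(\theta)d\theta$. Here $p_\theta$ is as in Lemma \ref{lem:decay}, and $q_\theta^\pm$ is the density of $\pm\delta e^{-2\pi iN\theta}+\xi_{1,N}$.

For $x\in\frac1{2N}\Z$ we have $q_{t+x}^+-q_{t+x}^-=e^{2\pi iNx}(q_t^+-q_t^-)$. Since $g_N=\nu*g_0$, the total variation distance for one curve is at most
\[
\sup_t\Big\|\int e^{2\pi iNx}p_{t+x}\,\nu(dx)\Big\|_1
\le\sum_l|\hat\nu(N+l)|\,\|p^{(l)}\|_1
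\le2\sum_{l\ge L}e^{-c\Psi(L)l/L}\le4Le^{-c\Psi(L)}.
\]
The last step uses $c\Psi(L)\ge1$, which holds for large $C_2$. Indeed, with $y=L/K$, \eqref{eq:Psi} gives $\Psi(L)\ge(y/b)\log(2JK)$. For $J$ curves the distance is thus at most $2y(2JK)^{1-cy/b}$, which is below $1/2$ when $C_2$ is large. Le Cam's lemma and \eqref{eq:equiv} complete the proof. \qed

\subsection{Proof of Proposition \ref{prop:many}}

Let $N=C_2K$ with $C_2$ a large integer, and let $\mathcal I=\{N+1,\dots,N+K\}$. As before, we may assume $N+K<n/2$. Take $g=g_N$, $\gamma_{\pm1}=\tau^2/4$, and $\gamma_{\pm k}=\tau^2/(4K)$ for $k\in\mathcal I$. Then $w_1\ge v/4$, and $w_k=w\ge J\V(K)/(4K)$ on $\mathcal I$. For $\omega\in\{0,1\}^{\mathcal I}$ let
\[
f_\omega=f_0+2\delta\sum_{k\in\mathcal I}\omega_k\cos2\pi kt,\qquad K\delta^2=\kappa K^{-2s}.
\]
These functions lie in $\F$ if the constant $\kappa$ is small. Put $\beta=\delta^2/w$. Then
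\[
J\beta\le\frac{4\kappa}{K^{2s}\V(K)},\qquad K\beta=\frac\kappa{K^{2s}w},
\]
so that $2\beta\le1$ in both cases.

Consider one curve, drop the index $j$, and compare $\omega_k=1$ with $\omega_k=0$. Let $X_{-k}$ denote the coefficients at the frequencies in $\{1\}\cup\mathcal I\setminus\{k\}$. The law of $(\theta,X_{-k})$ is the same under both hypotheses. Let $\theta'$ and $\theta''$ be independent draws from the conditional law of $\theta$ given $X_{-k}$. A Gaussian integration and the inequality $e^x\le1+x+x^2$ for $|x|\le1$ give
\[
\chi^2=\E\exp\big(2\beta\cos2\pi k(\theta'-\theta'')\big)-1\le2\beta\Pi+4\beta^2,
\qquad \Pi=\E\big|\E[e^{2\pi ik\theta}\mid X_{-k}]\big|^2.
\]
In case (i), the bound $\Pi\le1$ already gives $J\chi^2\le C\kappa$.

In case (ii), we split $\Pi$ by orthogonality:
\[
\Pi=\E\big|\E[e^{2\pi ik\theta}\mid X_1]\big|^2+\E\big|\E[e^{2\pi ik\theta}\mid X_{-k}]-\E[e^{2\pi ik\theta}\mid X_1]\big|^2.
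\]
Since $\hat g_N(k+l)=0$ for $|l|<L-K$, Lemmas \ref{lem:decay} and \ref{lem:gap} bound the first term by
\[
\Big\|\int e^{2\pi ik\theta}p_\theta\,g_N(\theta)d\theta\Big\|_1\le\sum_l|\hat g_N(k+l)|\,\|p^{(l)}\|_1\le Ce^{-c\Psi(L-K)}\le Ce^{-\Psi(K)},
\]
provided $C_2$ is large. By Pinsker's inequality, the second term is at most twice the mutual information between $\theta$ and $X_{-k}$ given $X_1$. This information is at most the mean Kullback divergence of $(X_m)_{m\in\mathcal I\setminus\{k\}}$, given $\theta$, from pure noise. It is therefore at most $K\beta\le\kappa e^{-\Psi(K)}$. Hence $J\chi^2\le CJ\beta e^{-\Psi(K)}\le C\kappa$.

For small $\kappa$, Assouad's lemma and \eqref{eq:equiv} give $\Rk_d\ge cK\delta^2$ in both cases. \qed

\section{Proof of the results in Section \ref{sec:minimax}}

\subsection{Proof of Proposition \ref{prop:upper}}

Put $\Lambda=e^{C_1\Psi(K)}$ and $\eta=|\log(\hat r/r)|$, which is bounded. The condition $K\le n^{s_1}$ gives $n^{-2ss_1}\le K^{-2s}$, and $kn^{-s}\le1$ for $k\le K$. Lemma \ref{lem:r} and \eqref{eq:Psi} give
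\begin{equation}\label{eq:eta}
\E\eta^2\le C(n^{-2s}+v\Lambda/J).
\end{equation}

\paragraph{Powers of the first coefficient.} If $\xi$ is circular Gaussian with variance $w$ and $b\in\mathbb C$, then $\E(b+\xi)^k=b^k$ and
\[
\E|b+\xi|^{2k}=\sum_{m=0}^k\binom km^2m!\,w^m|b|^{2(k-m)}\le(|b|^2+kw)^k.
\]
Let $P_{j,k}=\big(\overline{c_1+\alpha_{j,1}+\xi_{j,1}}\,/r\big)^k$, $x=|c_1+\alpha_{j,1}|^2/r^2\le1+Cn^{-s}$ and $y=kv/a^2$. Given $\theta^*$, the second moment of $P_{j,k}$ is at most $(x+y)^k$. Its variance is at most $(x+y)^k-x^k\le ky(x+y)^{k-1}$. Since $(1+y)^k\le\Lambda$, we obtain, conditionally on $\theta^*$,
\begin{equation}\label{eq:P}
|\E P_{j,k}-e^{2\pi iku}|\le Ckn^{-s},\qquad \E|P_{j,k}|^2\le C\Lambda,\qquad \Var P_{j,k}\le C\min(1,k^2v)\Lambda.
\end{equation}

\paragraph{The shape.} For $k\ge2$, the variable $I_k/r^k$ is the average over $j$ of $(c_k+\alpha_{j,k}+\xi_{j,k})P_{j,k}$. The two factors are independent given $\theta^*$. By \eqref{eq:P},
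\[
\E\big[|I_k/r^k-c_k^\circ|^2\mid\theta^*\big]\le C\Big(\alpha_k^2+(kn^{-s})^{2s_1}|c_k|^2+\frac\Lambda J\big[(k^2v)^{s_1}(|c_k|^2+\alpha_k^2)+w_k\big]\Big).
\]
By \eqref{eq:basic}, the sum of these bounds over $2\le k\le K$ is at most $C\mathcal B(K)$. So is $\E|\tilde c_0-c_0|^2\le\alpha_0^2+w_0/J$.

It remains to replace $r$ by $\hat r$. Each block of $(c_k^\circ)$ lies in the ball onto which we project, so the projection does not increase the error. In a block with $2^m\eta\le1$ we have $k\eta\le2$, and hence
\[
|\tilde c_k-c_k^\circ|\le e^2|I_k/r^k-c_k^\circ|+C(k\eta)^{s_1}|c_k|.
\]
After projection, the other blocks contribute at most $\sum_{2^m\eta>1}4A2^{-2ms_1}\le C\eta^{2s_1}$ to the squared error. Also $|\hat r-r|\le C\eta$. Therefore
\[
\|\hat f_K^\circ-f^\circ\|^2\le C\Big(K^{-2s}+\eta^{2s_1}+|\tilde c_0-c_0|^2+\sum_{k=2}^K|I_k/r^k-c_k^\circ|^2\Big).
\]
With \eqref{eq:eta} and Jensen's inequality, this proves the first bound. All the estimates so far hold conditionally on $\theta^*$.

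\paragraph{The location.} Let $\phi_k=\E e^{2\pi ik(u+\theta_1^*)}$ and $S_k=\frac1J\sum_je^{2\pi ik\theta_j^*}P_{j,k}$. Then $\hat\phi_k$ is the projection of $(r/\hat r)^kS_k$ onto the unit disc. Treating the cases $k\eta\le1$ and $k\eta>1$ separately gives $|\hat\phi_k-\phi_k|\le C(k\eta+|S_k-\phi_k|)$. By \eqref{eq:eta} and \eqref{eq:P},
\[
\E|\hat\phi_k-\phi_k|^2\le Ck^2\delta^2,\qquad \delta^2=J^{-1}+n^{-2s}+v\Lambda/J.
\]
We have $\operatorname{Re}(\phi_1e^{-2\pi iu})\ge\cos2\pi\rho>0$. So, outside an event of probability at most $C\delta^2$, the number $\operatorname{Re}(\hat\phi_1e^{-2\pi iu})$ is positive. A representative of $u$ modulo $1$ then satisfies $|u-\tilde u|<1/4$. Since $g$ has mean zero,
\[
u-\tilde u=\int\chi(u+\theta-\tilde u)g(\theta)d\theta=2\operatorname{Re}\sum_{k\ge1}\chi_k\phi_ke^{-2\pi ik\tilde u}.
\]
Thus $|\hat u-u|\le2\sum_{k\le K}|\chi_k||\hat\phi_k-\phi_k|+2\sum_{k>K}|\chi_k|$. The $\chi_k$ decay faster than any power of $k$. The distance from $\hat u$ to $u$ modulo $1$ therefore has second moment at most $C(\delta^2+K^{-2s/s_1})$. The second bound follows from $\|f^\circ(\cdot+t)-f^\circ\|\le C|t|^{s_1}$ and Jensen's inequality. \qed

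\subsection{Proof of Theorem \ref{th:L2} and Corollary \ref{cor:L2}}

\paragraph{Upper bound.} Choose $c\le1/3$ so small that, by \eqref{eq:Psi},
\[
e^{(C_1+1)\Psi(K)}\le(2J)^{\min(1/2,\,1/(2s))}.
\]
If $K=0$, the claimed rate is of order one and there is nothing to prove. Otherwise $\V(K)\le Kv/J\le e^{\Psi(K)}/(KJ)$, and Young's inequality gives
\[
\V(K)e^{C_1\Psi(K)}\le CK^{-1}J^{-1+1/(2s)}\le C(K^{-2s}+J^{-1}).
\]
If $s\ge1$, then $(v/J)^{s_1}\le\V(K)$. If $s<1$, then
\[
(v/J)^se^{C_1\Psi(K)}\le K^{-2s}J^{-s}e^{(C_1+1)\Psi(K)}\le\sqrt2K^{-2s}.
\]
Proposition \ref{prop:upper} thus bounds the risk by $C(K^{-2s}+J^{-s_1})$, as required.

\paragraph{Lower bound.} By Proposition \ref{prop:floor}, it suffices to show that $\Rk\ge c\min(1,K_0^{-2s})$ when $K_0\le J$. In that case $K=\lceil K_0\rceil$ satisfies $\log(2JK)\le2\log2J\le2\Psi(K)$, and Proposition \ref{prop:one} applies.

\paragraph{The corollary.} Let $\tau=0$. Then $K_0\ge c\sqrt{n\log2J}$, and the reverse inequality holds, up to a constant, when $\log2J\le n$. When $\log2J>n$, the term $n^{-2s}$ dominates. If $\tau>0$, then $v\asymp1$ and $K_0\asymp\log J/\log\log J$. \qed

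\subsection{Proof of Theorem \ref{th:orbit}}

For the upper bound, take $K=\lfloor K_*/C_1\rfloor$, and use the zero estimator if $K=0$. If $K\ge1$, then $K<n/2$, $C_1\Psi(K)\le\Psi(K_*)$ and $v/J\le\V(K)\le\V(K_*)$. By \eqref{eq:Kstar} we get $\mathcal B(K)\le CK_*^{-2s}$.

For the lower bound, Proposition \ref{prop:floor} settles the case $K_*=n$. Otherwise $K=K_*+1$ violates \eqref{eq:Kstar}. If $\Psi(K)\le1$, Proposition \ref{prop:many}(i) applies. So assume $\Psi(K)>1$. Then $K^2v>1$ and
\begin{equation}\label{eq:Jsmall}
J\le K^{2s}\,Kv\,e^{\Psi(K)}\le K^{2s}e^{2\Psi(K)}.
\end{equation}
It follows that $K'=K\lceil\log2K\rceil$ satisfies $\log(2JK')\le C\Psi(K')$. Proposition \ref{prop:one} gives the bound with the logarithm.

To remove the logarithm, note that $w\ge v/(4K)$, and that $w=v$ when $\tau=0$. Hence $K^{2s}w\ge K^\varsigma/4$, with $\varsigma=2s-3$ in general and $\varsigma=2s-2$ when $\tau=0$. Suppose that $\varsigma>0$. Either Proposition \ref{prop:many}(ii) applies, or $e^{\Psi(K)}>K^\varsigma/4$. In the latter case $\log K\le C\Psi(K)$, so \eqref{eq:Jsmall} gives $\log(2JK)\le C\Psi(K)$, and Proposition \ref{prop:one} applies to $K$.

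Finally, let $\tau=0$ and fix $\sigma$. For $K\le n$ we have $\Psi(K)\asymp x^2$, where $x=K/\sqrt n$. With $y=Jn^{1/2-s}$, condition \eqref{eq:Kstar} reads $\sigma^2x^{2s+1}e^{\Psi(K)}\le y$. Hence
\[
K_*\asymp\min\big\{n,\ \sqrt n\,y^{1/(2s+1)},\ \sqrt{n\log(2+y)}\big\},
\]
which is \eqref{eq:SIM}. \qed

\section{Proof of the results in Section \ref{sec:frechet}}

\subsection{Proof of Theorem \ref{th:Fupper}}

We compare the optimal alignment with independent reference shifts that absorb the first-order effect of the noise. Lemma \ref{lem:det}, whose notation we use, controls the difference. Until the last step we work conditionally on $\theta^*$.

\paragraph{Reference shifts.} Let $h(t)=\sum_{|k|\le\lambda}c_ke^{2\pi ikt}$. By \eqref{eq:seq},
\[
\hat f_j^\lambda(\cdot+\theta_j^*)=h+\mathsf a_j+\xi_j,\qquad \|\mathsf a_j\|\le Cn^{-s},
\]
where $\mathsf a_j$ is the aliasing term and the $\xi_j$ are i.i.d.\ stationary Gaussian elements of $\mathcal T_\lambda$. Their covariance operator $\Sigma$ is the Fourier multiplier $(w_k)$, so $\|\Sigma\|\le v$ and $\tr\Sigma\le3J\V(\lambda)$. We have $\|h'\|\asymp1$ and $c\le\|h''\|\le C\lambda^{\max(2-s,0)}$. Put $B=v\|h''\|+n^{-s}$. By \eqref{eq:lambda},
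\begin{equation}\label{eq:B}
B^2\le C(v^2+\lambda^{-2s}),\qquad B^2\le C(v+n^{-2s}),\qquad (v+n^{-2s})\|h''\|\le CB.
\end{equation}
Define
\[
\zeta_j=\frac{\langle\xi_j,h'\rangle}{\langle\Sigma h',h'\rangle^{1/2}},\qquad
\psi=\frac{\Sigma h'}{\langle\Sigma h',h'\rangle^{1/2}},\qquad
b=\frac{\langle\Sigma h',h'\rangle^{1/2}}{\|h'\|^2}.
\]
Then $\zeta_j$ is standard normal, $\|\psi\|+b\le C\sqrt v$, and $b\|\psi'\|=\|\Sigma h''\|/\|h'\|^2\le CB$. Let $t_j$ be the projection of $-b\zeta_j$ onto $[-\rho_2,\rho_2]$, where $\rho_2=(\rho_1-\rho)/3$. Put
\[
W_j=\hat f_j^\lambda(\cdot+\theta_j^*+t_j)-h.
\]

Let the $\zeta_j'$ be new independent standard normal variables. Since $\psi=\E[\zeta_j\xi_j]$, the function $\xi_j+(\zeta_j'-\zeta_j)\psi$ has the law of $\xi_j$ and is independent of $t_j$. By stationarity, its translate $\xi_j^\sharp$ by $t_j$ also has the law of $\xi_j$. We have $W_j=\xi_j^\sharp+E_j$, where
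\[
E_j=h(\cdot+t_j)-h+(\zeta_j-\zeta_j')\psi(\cdot+t_j)+\mathsf a_j(\cdot+t_j),\qquad
\|E_j\|\le C\sqrt v\,(|\zeta_j|+|\zeta_j'|)+Cn^{-s}.
\]

\paragraph{Control of $\bar W$.} Since $\E t_j=0$, we have $\|\E h(\cdot+t_j)-h\|\le b^2\|h''\|/2$. Moreover
\[
\|\E[(\zeta_j-\zeta_j')\psi(\cdot+t_j)]\|=\|\E[\zeta_j(\psi(\cdot+t_j)-\psi)]\|\le b\|\psi'\|.
\]
So $\|\E W_j\|\le CB$. The $W_j$ are independent, with $\E\|W_j\|^4\le C(J\V(\lambda)+n^{-2s})^2$. Hence
\begin{equation}\label{eq:Wbar}
\E\|\bar W\|^2\le C(B^2+\V(\lambda)).
\end{equation}

\paragraph{Control of $\Gamma(W_j)$.} For $\varphi\in\mathcal T_\lambda$, the process $F(x)=\langle\xi_j,\varphi'(\cdot-x)\rangle$ is stationary and Gaussian, with variance at most $v\|\varphi'\|^2$. Let $F^*(x)=\sup_{t\ne0}|t^{-1}\int_x^{x+t}F|$, so that $Q(\xi_j,\varphi)=F^*(0)$. The Hardy--Littlewood inequality $\|F^*\|_{L^4}\le C\|F\|_{L^4}$ and stationarity give
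\[
\E\,Q(\xi_j,\varphi)^4\le Cv^2\|\varphi'\|^4.
\]
Since $Q(E_j,\varphi)\le\|E_j\|\|\varphi'\|$, it follows that $\E\,Q(W_j,\varphi)^4\le C(v+n^{-2s})^2\|\varphi'\|^4$. By Cauchy--Schwarz and \eqref{eq:B}, $\E[Q(W_j,h)^2Q(W_j,h')^2]\le CB^2$.

Next, $\langle\xi_j,h'\rangle=b\zeta_j\|h'\|^2$, so Taylor's formula gives
\[
|\langle W_j,h'\rangle|\le|t_j+b\zeta_j|\,\|h'\|^2+Ct_j^2\|h''\|+|t_j|\,Q(\xi_j,h')+Cn^{-s}.
\]
As $|t_j+b\zeta_j|\le(b\zeta_j)^2/\rho_2$, the right side has second moment at most $CB^2$. Thus
\begin{equation}\label{eq:Gamma}
\E\,\Gamma(W_j)\le CB^2.
\end{equation}

\paragraph{Control of $\Delta$.} By the Chevet--Gordon inequality \cite{Gor}, the variable $\sup_{\|\varphi\|\le1}(\sum_j\langle\xi_j^\sharp,\varphi\rangle^2)^{1/2}$ has mean at most $\sqrt{J\|\Sigma\|}+\sqrt{\tr\Sigma}$. It is a $\sqrt v$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration \cite{Mas}, it exceeds its mean by $\sqrt{Jv}$ with probability at most $e^{-J/2}$. The $E_j$ add at most $(\frac1J\sum_j\|E_j\|^2)^{1/2}$ to $\Delta$, and this is controlled by a $\chi^2$ tail bound. Hence
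\[
\Delta^2\le C(v+\V(\lambda)+n^{-2s})
\]
outside an event of probability at most $Ce^{-cJ}$.

If $c_*$ is small, Lemma \ref{lem:det}(b) applies outside that event. On the event we use Lemma \ref{lem:det}(a) and Cauchy--Schwarz. Its contribution is at most
\[
C(J\V(\lambda)+n^{-2s})e^{-cJ/2}\le C(\V(\lambda)+B^2).
\]
Together with \eqref{eq:Wbar} and \eqref{eq:Gamma}, this shows that any random $(u_j)$ satisfying \eqref{eq:dethyp} with a fixed $\kappa_0$ obeys
\begin{equation}\label{eq:key}
\E\big(U^2+\|H+G-h\|^2\big)\le C(B^2+\V(\lambda)).
\end{equation}

\paragraph{Conclusion.} Put $z=\frac1J\sum_je^{2\pi iu_j}$. Parseval's identity gives $\|h\|^2-\|H\|^2\ge2a^2(1-|z|^2)$.

For $\check f^\lambda$, take $u_j=\check\theta_j^\lambda-\theta_j^*-t_j$. Subtract a common constant so that $z\ge0$, and reduce modulo $1$ to $[-\frac12,\frac12]$. Then $1-z^2\ge1-z\ge8U^2$. The function $H+G$ is a translate of $\check f^\lambda$, and optimality gives $\|H+G\|\ge\|\mu(\theta^*+t)\|=\|h+\bar W\|$. So \eqref{eq:dethyp} holds. The third inequality of the theorem follows from \eqref{eq:key}, \eqref{eq:B} and $\|h-f\|^2\le A\lambda^{-2s}$.

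For $\hat f^\lambda$, let $m=\bar\theta^*+\bar t$, so that $\E m^2\le C/J$. On the event $\{|\bar\theta^*|\le\rho_2\}$, the vector $(\theta_j^*+t_j-m)_j$ belongs to $\bTheta_0$. Take $u_j=\hat\theta_j^\lambda-\theta_j^*-t_j+m$. Then $\sum_ju_j=0$ and $|u_j-u_{j'}|\le4\rho_1<1$, so
\[
1-|z|^2=\frac2{J^2}\sum_{j,j'}\sin^2\pi(u_j-u_{j'})\ge cU^2.
\]
Here $H+G=\hat f^\lambda(\cdot+m)$, and \eqref{eq:dethyp} holds again by optimality. Moreover,
\[
\|\hat f^\lambda-h\|\le\|H+G-h\|+C|m|,\qquad \hat\theta_j^\lambda-\theta_j^*=u_j+t_j-m.
\]
The complementary event depends only on $\theta^*$ and has probability at most $C/J$. On it the shifts are bounded, and $\E[\|\hat f^\lambda\|^2\mid\theta^*]\le C(1+J\V(\lambda))$. Since $\V(\lambda)\le\lambda v/J\le1/J$, the first two inequalities follow from \eqref{eq:key} and \eqref{eq:B}. \qed

\subsection{Proof of Theorem \ref{th:Fexact}}

\paragraph{Upper bounds.} Take $\lambda=\lfloor c\min\{v^{-1/2},\,n,\,(nJ/\sigma^2)^{1/(2s+1)}\}\rfloor$. If $\lambda=0$, both rates are of order one, and the choice $\lambda=1$ has bounded risk. Otherwise \eqref{eq:lambda} holds for small $c$, and we apply Theorem \ref{th:Fupper}. For the $L^2$ loss we also use Young's inequality $(v/J)^{2s/(2s+1)}\le v^{2s}+J^{-1}$.

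\paragraph{Lower bounds.} The terms $n^{-2s}$ and $1/J$ come from Proposition \ref{prop:floor}. The first two terms of the orbit rate come from Proposition \ref{prop:many}(i), with
\[
K=\big\lceil\min\{(nJ/\sigma^2)^{1/(2s+1)},\,(J/\tau^2)^{1/(2s)}\}\big\rceil.
\]
Let $\tilde f$ be $\hat f^\lambda$ or $\check f^\lambda$. It remains to show that $\sup\E\,d^2(\tilde f,f)\ge cv^{\min(s,2)}$ for every $\lambda$.

Take $f=f_0$, $g$ supported in $[-\rho/4,\rho/4]$, and $\gamma_k=\tau^2/4$ for $|k|\in\{1,\lambda\}$. There is no aliasing, and $w_1,w_\lambda\in[v/4,v]$. For any $t\in[-\rho/4,\rho/4]^J$, the vector $\theta^*+t$ belongs to $\bTheta_0$ after centering. Therefore
\begin{equation}\label{eq:compet}
\|\tilde f\|\ge\|\mu(\theta^*+t)\|.
\end{equation}

First choose $t_j=-x\operatorname{sign}(\operatorname{Im}\xi_{j,1})$ with $x=c\sqrt v$. Keeping only the real part of the first Fourier coefficient in \eqref{eq:compet}, we get
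\begin{equation}\label{eq:inflate}
d(\tilde f,f_0)\ge\|\tilde f\|-\sqrt2a\ge\frac{\sqrt2}J\sum_j\Big((a+\operatorname{Re}\xi_{j,1})\cos2\pi x+|\operatorname{Im}\xi_{j,1}|\sin2\pi x-a\Big).
\end{equation}
The summands are i.i.d.\ with variance at most $Cv$. Their mean is $\sqrt{w_1/\pi}\,\sin2\pi x-a(1-\cos2\pi x)$, which is at least $c'v$ when $c$ is small. So the risk is at least $cv^2$. This suffices if $s\ge2$, or if $v$ is bounded from below. Assume from now on that $v$ is small.

Let $C_2$ be large. If $\lambda<C_2v^{-1/2}$, the pattern $f_0+c\lambda^{-s}\cos2\pi(\lambda+1)t$ gives a risk of at least $c\lambda^{-2s}\ge cv^s$.

If $\lambda\ge C_2v^{-1/2}$, we return to $f_0$ and align the noise at frequency $\lambda$. Put $y_j=a+\xi_{j,1}$, and call $j$ bad if $|\arg y_j|>\pi\rho/4$. This has probability at most $e^{-c/v}$. Let $t_j^0=-\arg(y_j)/(2\pi)$ if $j$ is not bad, and $t_j^0=0$ otherwise. Choose $t_j$ within $1/(2\lambda)\le\rho/8$ of $t_j^0$ so that $\xi_{j,\lambda}e^{2\pi i\lambda t_j}\ge0$. Set
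\[
m_1=\frac1J\sum_j|y_j|,\qquad m_\lambda=\frac1J\sum_j|\xi_{j,\lambda}|,\qquad
m'=\frac1J\sum_j|y_j|\Big(\frac{\pi^2}{2\lambda^2}+2\cdot\mathbf 1_{\{j\text{ bad}\}}\Big).
\]
The coefficient of $\mu(\theta^*+t)$ at frequency $\lambda$ is $m_\lambda$. Its first coefficient $z$ satisfies $m_1-m'\le|z|\le m_1$. Also $|c_1(\tilde f)|\le m_1$. By \eqref{eq:compet},
\[
d^2(\tilde f,f_0)\ge\|\tilde f\|^2-2|c_1(\tilde f)|^2\ge2m_\lambda^2+2|z|^2-2m_1^2\ge2m_\lambda^2-4m_1m'.
\]
The expectation of the right side is at least $cv-C(\lambda^{-2}+e^{-c/v})\ge cv/2\ge cv^s/2$. \qed

\section{Proof of Theorem \ref{th:gen}}

Let $\mathcal E^2=\frac1J\sum_j\|\hat f_j-T_{\theta_j^*}f\|^2$. The functional $\sd$ is a seminorm, bounded by the root mean square. So Assumption \ref{hyp:gen}(a) gives $|\sqrt{\mathcal M}-\sqrt D|\le C\mathcal E$ on $\Theta^J$. Hence
\[
\sqrt{D(\hat\theta)}\le\sqrt{\mathcal M(\hat\theta)}+C\mathcal E\le\sqrt{\mathcal M(\theta^\circ)}+C\mathcal E\le2C\mathcal E.
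\]
By (b), $\frac1J|\hat\theta-\theta^\circ|^2\le C\mathcal E^2$. The identity
\[
\hat f-f_{\bTheta}=\frac1J\sum_j\tilde T_{\hat\theta_j}(\hat f_j-T_{\theta_j^*}f)+\frac1J\sum_j(\tilde T_{\hat\theta_j}-\tilde T_{\theta_j^\circ})T_{\theta_j^*}f
\]
and (a) then give $\|\hat f-f_{\bTheta}\|\le C\mathcal E$.

By (c), $\mathcal E\le C\sqrt{B(\lambda)}+(\frac1J\sum_j\|N_j\|^2)^{1/2}$. Given $\theta^*$, the $N_j$ are independent centered Gaussian elements with $\E\|N_j\|^2\le w:=(\sigma^2+\bar\gamma_n)V(\lambda)$. The last term is thus a $\sqrt{w/J}$-Lipschitz function of a standard Gaussian vector, with mean at most $\sqrt w$. It is at most $\sqrt w(1+\sqrt{2x/J})$ with probability at least $1-e^{-x}$. \qed

\section{Technical lemmas}

\begin{lemme}\label{lem:decay}
Let $p_\theta$ be the density on $\mathbb C$ of $ae^{-2\pi i\theta}+\xi$, where $\xi$ is circular Gaussian with variance $w_1\ge v/4$. Write $p_\theta=\sum_{l\in\Z}p^{(l)}e^{2\pi il\theta}$. Then $\|p^{(l)}\|_1\le e^{-c\Psi(|l|)}$.
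\end{lemme}

\begin{proof}
With $\phi=2\pi\theta$, the density is
\[
p_\theta(x_1,x_2)=\frac1{\pi w_1}\exp\Big(-\frac{(x_1-a\cos\phi)^2+(x_2+a\sin\phi)^2}{w_1}\Big),
\]
which is entire and periodic in $\phi$. For $|\operatorname{Im}\phi|=y$, its $L^1$ norm is $\exp(a^2\sinh^2y/w_1)$. Shifting the contour gives $\|p^{(l)}\|_1\le\exp(-|l|y+a^2\sinh^2y/w_1)$. Now $\sinh^2y\le ye^y\sinh y=y(e^{2y}-1)/2$. The choice $y=\frac12\log(1+|l|w_1/a^2)$ yields
\[
\|p^{(l)}\|_1\le(1+|l|w_1/a^2)^{-|l|/4}.
\]
We conclude with the inequality $\log(1+tx)\ge\min(t,1)\log(1+x)$.
\end{proof}

\begin{lemme}\label{lem:gap}
Let $N\ge1/\rho$ be an integer and $L=\lfloor\rho N\rfloor$. There is a symmetric probability measure $\nu$ on $\frac1{2N}\Z\cap[-\rho/2,\rho/2]$ such that $\hat\nu(m)=\int e^{2\pi imx}\nu(dx)$ vanishes at all integers $m$ with $|m-N|<L$. The density $g_N=\nu*g_0$ belongs to $\G$. Its coefficients $\hat g_N(m)$ vanish at the same integers, and $\sum_m|\hat g_N(m)|\le C$.
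\end{lemme}

\begin{proof}
For $0\le l<L$, let $B_l$ be independent variables taking the values $-1,0,1$ with probabilities proportional to $1,\ 2\cos(\pi l/N),\ 1$. Let $\nu$ be the law of $\frac1{2N}\sum_lB_l$. Then
\[
\hat\nu(m)=\prod_{l=0}^{L-1}\frac{\cos(\pi m/N)+\cos(\pi l/N)}{1+\cos(\pi l/N)},
\]
and the factor of index $l$ vanishes at $m=N\pm l$. Finally $|\hat g_N|\le|\hat g_0|$, which is summable.
\end{proof}

\begin{lemme}\label{lem:r}
Conditionally on $\theta^*$, one has $\E|\log(\hat r/r)|^2\le C\big(n^{-2s}+v(1+v)^3/J\big)$.
\end{lemme}

\begin{proof}
Since $r^4\in[a^4,A^2]$, we have $|\log(\hat r/r)|\le C|2M_2^2-M_4-r^4|$. Write $|X_{j,1}|^2=b_j+w_1+\zeta_j$, where $b_j=|c_1+\alpha_{j,1}|^2=r^2+O(n^{-s})$. The $\zeta_j$ are independent and centered, with $\E\zeta_j^2=2b_jw_1+w_1^2$ and $\E\zeta_j^4\le Cv^2(1+v)^2$. With bars denoting averages over $j$,
\[
2M_2^2-M_4=\big(2\bar b^2-\overline{b^2}\big)+(4\bar b+2w_1)\bar\zeta-2\overline{b\zeta}+2\bar\zeta^2-\big(\overline{\zeta^2}-\E\overline{\zeta^2}\big).
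\]
The first bracket is $r^4+O(n^{-s})$. Each of the other terms has second moment at most $Cv(1+v)^3/J$.
\end{proof}

Let $\mathcal T_\lambda$ be the space of real trigonometric polynomials of degree at most $\lambda$. For $h,W,\varphi\in\mathcal T_\lambda$ put
\[
Q(W,\varphi)=\sup_{t\ne0}\frac{|\langle W,\varphi(\cdot-t)-\varphi\rangle|}{|t|},\qquad
\Gamma(W)=\langle W,h'\rangle^2+Q(W,h)^2Q(W,h')^2.
\]

\begin{lemme}\label{lem:det}
Let $h,W_1,\dots,W_J\in\mathcal T_\lambda$ with $\|h'\|\le2\pi\sqrt A$, and let $u_1,\dots,u_J\in\R$. Put
\[
H=\frac1J\sum_jh(\cdot+u_j),\quad G=\frac1J\sum_jW_j(\cdot+u_j),\quad U^2=\frac1J\sum_ju_j^2,\quad
\Delta^2=\sup_{\|\varphi\|\le1}\frac1J\sum_j\langle W_j,\varphi\rangle^2.
\]
Suppose that, for some $\kappa_0>0$,
\begin{equation}\label{eq:dethyp}
\|H+G\|\ge\|h+\bar W\|\qquad\text{and}\qquad\|h\|^2-\|H\|^2\ge\kappa_0U^2.
\end{equation}
Then, with constants $\kappa_1$ and $C$ depending only on $A$ and $\kappa_0$:
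\begin{enumerate}
\item[(a)] $U^2+\|H+G-h\|^2\le\frac CJ\sum_j\|W_j\|^2$;
\item[(b)] if $\lambda\Delta\le\kappa_1$, then $U^2+\|H+G-h\|^2\le C\|\bar W\|^2+\frac CJ\sum_j\Gamma(W_j)$.
\end{enumerate}
\end{lemme}

\begin{proof}
Note first that $\|H-h\|\le CU$.

(a) Let $\mathcal E^2=\frac1J\sum_j\|W_j\|^2$, so that $\|G\|\le\mathcal E$. The first condition in \eqref{eq:dethyp} means that $\sd((h+W_j)(\cdot+u_j))\le\sd(h+W_j)$, and the right side is at most $\mathcal E$. Hence $\|h\|^2-\|H\|^2=\sd^2(h(\cdot+u_j))\le4\mathcal E^2$, and (a) follows.

(b) We first show that
\begin{equation}\label{eq:G}
\|G-\bar W\|\le C\lambda\Delta U.
\end{equation}
Let $\varphi\in\mathcal T_\lambda$ have unit norm, and put $\varphi_t=(\varphi(\cdot-t)-\varphi)/t$. The Fourier coefficients of $\varphi_t$ are $k\,\omega(kt)c_k(\varphi)$, where $\omega(x)=(e^{-2\pi ix}-1)/x$. Both $\omega$ and $\omega'$ are in $L^2(\R)$. Hence $\int_\R\|\varphi_t\|^2dt\le C\lambda$ and $\int_\R\|\partial_t\varphi_t\|^2dt\le C\lambda^3$. We apply the inequality $\sup F^2\le\int_\R(\lambda F^2+\lambda^{-1}F'^2)$ to $F(t)=\langle W_j,\varphi_t\rangle$, and average over $j$. This gives
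\[
\frac1J\sum_jQ(W_j,\varphi)^2\le\Delta^2\int_\R\big(\lambda\|\varphi_t\|^2+\lambda^{-1}\|\partial_t\varphi_t\|^2\big)dt\le C\lambda^2\Delta^2.
\]
Since $|\langle G-\bar W,\varphi\rangle|\le\frac1J\sum_j|u_j|Q(W_j,\varphi)$, Cauchy--Schwarz proves \eqref{eq:G}.

Next, for every real $t$,
\[
2\langle W,h(\cdot-t)-h\rangle\le\min\big\{2|t||\langle W,h'\rangle|+t^2Q(W,h'),\ 2|t|Q(W,h)\big\}\le\tfrac{\kappa_0}4t^2+C\Gamma(W).
\]
For the last inequality, use the first term of the minimum if $Q(W,h')\le\kappa_0/8$, and the second otherwise. Taking $W=W_j$ and $t=u_j$, and averaging, we get
\[
2\langle h,G-\bar W\rangle\le\tfrac{\kappa_0}4U^2+\tfrac CJ\sum_j\Gamma(W_j).
\]
Expanding the squares in \eqref{eq:dethyp} now gives
\[
\kappa_0U^2\le2\langle h,G-\bar W\rangle+2\langle H-h,G\rangle+\|G\|^2
\le\tfrac{\kappa_0}2U^2+\tfrac CJ\sum_j\Gamma(W_j)+C\|G\|^2.
\]
By \eqref{eq:G}, $\|G\|^2\le2\|\bar W\|^2+C\kappa_1^2U^2$. For small $\kappa_1$ the terms in $U^2$ are absorbed by the left side. This bounds $U^2$, and then $\|H+G-h\|\le CU+\|G\|$ completes the proof.
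\end{proof}

\begin{thebibliography}{DATP17}

\bibitem[ALSS25]{ALSS} O. Al-Ghattas, A. Little, D. Sanz-Alonso and M. Sweeney. Functional multi-reference alignment via deconvolution. arXiv:2506.12201, 2025.

\bibitem[BRW17]{BRW} A. S. Bandeira, P. Rigollet and J. Weed. Optimal rates of estimation for multi-reference alignment. arXiv:1702.08546, 2017.

\bibitem[BC11]{BC} J. Bigot and B. Charlier. On the consistency of Fr\'echet means in deformable models for curve and image analysis. \emph{Electron. J. Stat.}, 5:1054--1089, 2011.

\bibitem[BGa10]{BGa} J. Bigot and S. Gadat. A deconvolution approach to estimation of a common shape in a shifted curves model. \emph{Ann. Statist.}, 38:2422--2464, 2010.

\bibitem[BGe13]{BGe} J. Bigot and X. Gendre. Minimax properties of Fr\'echet means of discretely sampled curves. \emph{Ann. Statist.}, 41:923--956, 2013.

\bibitem[BoG13]{BoG} D. Bontemps and S. Gadat. Bayesian methods in the shape invariant model (II): identifiability and posterior contraction rates on functional spaces. arXiv:1302.2044, 2013.

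\bibitem[DATP17]{DATP} L. Devilliers, S. Allassonni\`ere, A. Trouv\'e and X. Pennec. Template estimation in computational anatomy: Fr\'echet means in top and quotient spaces are not consistent. \emph{SIAM J. Imaging Sci.}, 10:1139--1169, 2017.

\bibitem[DFZ22]{DFZ} Z. Dou, Z. Fan and H. Zhou. Rates of estimation for high-dimensional multi-reference alignment. arXiv:2205.01847, 2022.

\bibitem[Gor85]{Gor} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.}, 50:265--289, 1985.

\bibitem[KO02]{KO} G. Kozma and F. Oravecz. On the gaps between zeros of trigonometric polynomials. \emph{Real Anal. Exchange}, 28:447--454, 2002/03.

\bibitem[LK26]{LK} J. Lee and E. H. Kennedy. Minimax rates for learning smooth populations of parameters. arXiv:2610.04135, 2026.

\bibitem[Mas07]{Mas} P. Massart. \emph{Concentration Inequalities and Model Selection}. Springer, 2007.

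\bibitem[Mei07]{Mei} A. Meister. Deconvolving compactly supported densities. \emph{Math. Methods Statist.}, 16:63--76, 2007.

\bibitem[MHP17]{MHP} N. Miolane, S. Holmes and X. Pennec. Template shape estimation: correcting an asymptotic bias. \emph{SIAM J. Imaging Sci.}, 10:808--844, 2017.

\bibitem[PB00]{PB} D. R. Pauluzzi and N. C. Beaulieu. A comparison of SNR estimation techniques for the AWGN channel. \emph{IEEE Trans. Commun.}, 48:1681--1691, 2000.

\bibitem[Tsy09]{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}

\end{document}
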